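# A shorter classification of transitive $m$-ovoids with an irreducible group, and two corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Li and Tao classified the $m$-ovoids of finite classical polar spaces that admit an irreducible transitive group. We show that their list omits an infinite symplectic family and two examples in $Q^+(5,3)$. We prove the corrected classification without Kloosterman sums or computer searches, and settle the two parameter sets they left undecided. The proof covers every polar space they consider except five small quadrics, for which we do not replace their machine enumeration.

## 1. Introduction

An $m$-ovoid of a finite polar space is a set of points meeting every generator in exactly $m$ points. Bamberg and Penttila [3] determined the ovoids with an insoluble transitive group. Feng, Li and Tao [7, Theorems 3.16–3.20] treated arbitrary $m$ for groups that are irreducible on the ambient space. Their proof, the only one we know, starts from the classification of linear groups with primitive prime divisors [2, 10]. It then uses Weil's bound for Kloosterman sums, two earlier restrictions on $m$, and Magma searches over many parameter sets and groups.

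We keep the group-theoretic starting point and replace the later steps by two observations.

1. A union of level sets of a form over an extension field is an $m$-ovoid exactly when a certain hyperplane count is invariant under $c\mapsto c^{-1}$. The set of values is then a divisible code, and a Frobenius orbit is almost never long enough to be one.
2. If a group has an $m$-ovoid as an orbit, so does every overgroup, and all orbits on generators have length divisible by the ovoid number.

The result differs from that of [7] in two ways. First, Theorems 3.19 and 3.20 of [7] are false as stated, so we prove corrected versions. Second, **we do not treat**
$$Q(6,3),\quad Q(6,5),\quad Q^+(7,2),\quad Q^+(7,3),\quad Q^+(7,5).\tag{1.1}$$
For these five spaces the lists in [7] are computer output, which we neither reprove nor use.

The level sets, their study by additive characters, and the inverse-closed sets over quadratic extensions are due to [7]. Singer difference sets are used in a related construction by Momihara and Xiang [17]. Divisible codes go back to Ward [20], and our moment and orbit-counting arguments are of a standard kind.

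Section 2 collects the tools, and Section 3 states the examples and the theorem. Section 4 proves the inversion criterion. Sections 5 and 6 deal with the infinite families of groups and the exceptional groups respectively.

## 2. Preliminaries

### 2.1. Polar spaces and $m$-ovoids

Let $\mathcal P$ be a classical polar space of rank at least 2 on $V=\mathbb F_q^d$, where $q=p^f$, and let $\Gamma$ be its group of semisimilarities. As in [7], we leave out $Q^+(3,q)$, $H(3,4)$, $W(5,2)$, $Q^-(5,2)$ and the parabolic quadrics of characteristic 2. We also leave out (1.1).

An $m$-ovoid $\mathcal M$ has $m\theta$ points, where $\theta=q^{e/2}+1$. Here $e=d$ for $W$, $Q^-$, and $H$ with $d$ odd; $e=d-1$ for $Q$, and $H$ with $d$ even; and $e=d-2$ for $Q^+$. We call $\mathcal M$ *proper* if $\emptyset\ne\mathcal M\ne\mathcal P$. We write $[\,\cdot\,]$ for the indicator of a statement and use the following facts.

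**(F1)** [1] Let $\mathcal P$ be $W(d-1,q)$ or $Q^-(d-1,q)$, with bilinear form $B$. A set $\mathcal M\subseteq\mathcal P$ of size $m\theta$ is an $m$-ovoid if and only if every projective point $a$ satisfies
$$|a^\perp\cap\mathcal M|=m(q^{d/2-1}+1)-q^{d/2-1}[a\in\mathcal M].$$
In particular, for $q$ even, a subset of $Q^-(d-1,q)$ is an $m$-ovoid of the quadric exactly when it is one of $W(d-1,q)$.

Let $D$ be the set of nonzero vectors on the points of $\mathcal M$, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$. Put $\hat\varphi(a)=\sum_x\varphi(x)\psi(B(a,x))$. Then (F1) reads
$$\hat\varphi=-q^{d/2}\varphi,\qquad\text{where }\varphi=1_D-m(q-1)1_{\{0\}}.\tag{2.1}$$

**(F2)** [14] For $d$ odd, an $m$-ovoid of $H(d-1,q_0^2)$ becomes an $m(q_0+1)$-ovoid of $Q^-(2d-1,q_0)$ under field reduction.

**(F3)** For $q$ odd, $W(3,q)$ has no ovoid [18]. A proper $m$-ovoid of $Q^-(5,q)$ has $m=(q+1)/2$, and for $q=3$ it is unique up to equivalence [19].

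**(F4)** [1] If $\mathcal M$ is an $m$-ovoid of $Q^+(7,q)$ and $y\in\mathcal P\setminus\mathcal M$, then $|y^\perp\cap\mathcal M|=m(q^2+1)$.

**Lemma 2.1.** *Let $H\le N\le\Gamma$, and let an $H$-orbit $\mathcal M$ be an $m$-ovoid.*

*(a) The $N$-orbit $\mathcal M'$ containing $\mathcal M$ is an $m'$-ovoid for some $m'$.*

*(b) Every $N$-orbit on generators has length divisible by $\theta$.*

*Proof.* The function $\sum_{x\in N}1_{\mathcal Mx}$ is a multiple of $1_{\mathcal M'}$, and its sum over any generator is $m|N|$. This gives (a). If $\mathcal O$ is an orbit on generators, each point of $\mathcal M'$ lies on the same number $a$ of its members. Hence $|\mathcal O|m'=m'\theta a$. ∎

**Lemma 2.2.** *Let $Q$ be an elliptic form polarising to $B$. A nonempty $m$-ovoid of $W(d-1,2)$ disjoint from the quadric of $Q$ is the complement of that quadric.*

*Proof.* Let $Q(a)=1$. The form $Q+B(a,\cdot)$ is hyperbolic, and its generators are generators of $W(d-1,2)$. So its quadric meets $\mathcal M$ in $m(2^{d/2-1}+1)$ points. This intersection is $\mathcal M\setminus a^\perp$, which has size $2^{d/2-1}(m+[a\in\mathcal M])$ by (F1). Hence $a\in\mathcal M$. ∎

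### 2.2. Primitive divisors

Let $H\le\Gamma$ contain the scalars, be irreducible, and be transitive on a proper $m$-ovoid $\mathcal M$. By (F2), we replace a Hermitian space with $d$ odd by its elliptic quadric.

Let $\Phi$ be the largest divisor of $p^{ef}-1$ coprime to every $p^i-1$ with $0<i<ef$. Then $\Phi>1$ by Zsigmondy's theorem, $\Phi$ divides $\theta$, and its prime divisors are $1$ modulo $ef$. Let $X$ be generated by the Sylow subgroups of $H$ for these primes. It is a normal subgroup of $H$ consisting of linear isometries, and $\Phi$ divides $|X|$. Thus **$\mathcal M$ is a union of $X$-orbits of equal length.**

An element of prime order dividing $\Phi$ has one nontrivial constituent over $\mathbb F_p$, of dimension $ef>df/2$. By Clifford's theorem, $X$ is irreducible over $\mathbb F_p$. So $E=\operatorname{End}_X(V)$ is a field containing $\mathbb F_q$. The fixed space of that element is an $E$-space, so $[E:\mathbb F_q]$ divides $d-e$.

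Put $k=\dim_EV$ and $N=N_\Gamma(X)$. The form of $\mathcal P$ is obtained by field reduction from an $X$-invariant form over $E$ [15, §4.3]. Since $C_N(X)\le E^*$,
$$\theta\ \text{ divides }\ |N/\mathbb F_q^*|,\ \text{ which divides }\ |\operatorname{Aut}X|\,(|E|-1)/(q-1).\tag{2.2}$$

The next statement is [2, Theorem 3.1], based on [10], applied to the absolutely irreducible group $X\le \mathrm{GL}_k(E)$. Dickson's theorem takes its place for $k=2$ and for subgroups of $\Omega_3(E)$. We retain only the groups that satisfy (2.2) and preserve a form of the required type; the forms are recorded in [4, 11].

**Theorem 2.3.** *One of the following holds.*

*(a) $e=d$, and $X$ is cyclic ($k=1$), $\mathrm{SU}_k$ ($k\ge3$ odd), $\Omega_k^-(E)$ ($k\ge4$), $\mathrm{Sp}_k(E)'$, $G_2(E)$ ($k=6$, $p=2$) or $\mathrm{Sz}(E)$ ($k=4$).*

*(b) $e<d$, $E=\mathbb F_q$, and either $X$ is $\Omega(V)$ or $\mathrm{SU}(V)$, or*

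- *$\mathcal P=Q(6,q)$ and $X$ is $G_2(q)$, ${}^2G_2(q)$ or $\mathrm{PSU}_3(q)$ ($p=3$), or*
- *$\mathcal P=Q^+(7,q)$ and $X$ is $\mathrm{Spin}_7(q)$, $\mathrm{PSL}_2(q^3)$ ($p=2$) or $\mathrm{PSU}_3(q)$ ($q\equiv2\bmod 3$).*

*(c) $\mathcal P=Q^+(2k-1,q)$ and $E=\mathbb F_{q^2}$. Either $k$ is even and $X=\mathrm{SU}_k(q)$, or $qk$ is odd and $X$ is $\Omega_k(q^2)$, $G_2(q^2)$ ($k=7$) or $\mathrm{PSU}_3(q^2)$ ($k=7$, $p=3$).*

*(d) $(\mathcal P,X)$ is in the following table, where $k=d$ unless indicated.*

| $\theta$ | $\mathcal P$ | $X$ |
|---|---|---|
| 5 | $Q^+(5,2)$ | $A_7$ |
| 10 | $W(3,3)$ | $2^{1+4}.5$, $2^{1+4}.A_5$; $k=2$: $\mathrm{SL}_2(5)$ |
| 10 | $Q(4,3)$ | $2^4{:}5$, $2^4{:}A_5$ |
| 10 | $Q^+(5,3)$ | $k=3$: $A_5$ |
| 17 | $W(7,2)$ | $\mathrm{PSL}_2(17)$ |
| 28 | $W(5,3)$ | $\mathrm{SL}_2(13)$; $k=3$: $\mathrm{PSL}_2(7)$ |
| 28 | $Q^-(5,3)$ | any (the list is not needed) |
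| 28 | $H(3,9)$ | $\mathrm{SL}_2(7)$, $2.A_7$, $4.\mathrm{PSL}_3(4)$ |
| 33 | $W(9,2)$, $Q^-(9,2)$ | $A_{11}$, $A_{12}$, $M_{11}$, $M_{12}$; $k=5,10$: $\mathrm{PSL}_2(11)$ |
| 33 | $H(5,4)$, $Q^+(11,2)$ | $k=6$: $3.M_{22}$ |
| 65 | $W(11,2)$, $Q^-(11,2)$ | $A_{13}$; for $W$ only: $A_{14}$, $\mathrm{PSL}_2(25)$ |
| 65 | $Q^+(13,2)$ | $A_{15}$, $A_{16}$ |
| 126 | $W(5,5)$ | $2.J_2$, $\mathrm{PSU}_3(3)$; $k=3$: $\mathrm{PSL}_2(7)$, $3.A_7$ |
| 126 | $Q^-(5,5)$ | $A_7$; $k=3$: $\mathrm{PSL}_2(7)$, $3.A_7$ |
| 126 | $H(3,25)$ | $2.A_7$ |
| 513 | $W(17,2)$, $Q^-(17,2)$ | $A_{19}$, $A_{20}$; $k=9$: $\mathrm{PSL}_2(19)$, $3.J_3$ |

For $p=2$, the alternating groups, $M_{11}$ and $M_{12}$ act on fully deleted permutation modules. Character values and subgroups used below are in [6, 12].

## 3. The main results

Let $K=\mathbb F_{q^n}$, with trace $\operatorname{Tr}$ to $\mathbb F_q$. Let $h\colon V\to K$ be an elliptic quadratic form over $K$, with polar form $b$. There are two settings.

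- *Untwisted.* Here $\lambda=1$ and $B=\operatorname{Tr}\circ b$. Either $\mathcal P$ is the quadric of $\operatorname{Tr}\circ h$, or $q$ is even and $\mathcal P=W(d-1,q)$.
- *Twisted.* Here $q$ is odd and $h(v)=\beta(v,v)$ for a Hermitian form $\beta$ of odd dimension over $\mathbb F_{q^{2n}}$. We take $\lambda\neq0$ with $\lambda^{q^n}=-\lambda$, and $\mathcal P=W(d-1,q)$ has the form $B(u,v)=\operatorname{Tr}b(\lambda u,v)$.

Put $\mathcal A=\lambda K$ and $g=\lambda h$. Let $T\subseteq\mathcal A^*=\mathcal A\setminus\{0\}$ be nonempty and $\mathbb F_q^*$-invariant, with $T\subseteq\ker\operatorname{Tr}$ if $\mathcal P$ is a quadric. Define
$$\bar T=T/\mathbb F_q^*,\quad \tau=|\bar T|,\quad \mathcal M_T=\{\langle v\rangle:g(v)\in T\},\quad\mathcal M_0=\{\langle v\rangle:h(v)=0\}.$$
Each nonzero value of $h$ is taken $q^{d/2-n}\theta$ times, so $|\mathcal M_T|=\tau q^{d/2-n}\theta$.

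**Example 3.1.** Take $\mathcal M_0$ for $d\ge4n$, with $m=(q^{d/2-n}-1)/(q-1)$. Take also $\mathcal M_T$, with $m=\tau q^{d/2-n}$, in the following cases:

- (i) $n=1$, $\mathcal P$ symplectic, $T=\mathcal A^*$;
- (ii) $n=2$, $\mathcal P$ elliptic, $T=\ker\operatorname{Tr}\setminus\{0\}$;
- (iii) $n=2$, $\mathcal P$ symplectic, $q$ even, $T=T^{-1}$, and $\bar T$ an orbit of a subgroup of $\operatorname{Aut}K$;
- (iv) $n=2$, $\mathcal P$ symplectic, $p\equiv3\bmod4$, $f$ even, $T=\{t\in\mathcal A^*:t^4\in\mathbb F_q\}$, so that $\tau=2$;
- (v) $n=3$, $q\in\{2,8\}$, $T=\ker\operatorname{Tr}\setminus\{0\}$;
- (vi) $n=4$, $q=2$, $T=\ker\operatorname{Tr}\setminus\mathbb F_4$.

When $h$ comes from a Hermitian form and $n$ is odd, $\mathcal M_0$ and (v) are also read as subsets of the Hermitian space in (F2).

**Example 3.2.** Let $qk$ be odd, and let $Q^+(2k-1,q)$ be defined by the trace of a quadratic form $h$ over $\mathbb F_{q^2}$. Take $\mathcal M_0=\{\langle v\rangle:h(v)=0\}$ and its complement, with $m=(q^{k-1}-1)/(q-1)$ and $m=q^{k-1}$. For $k=7$ and $p=3$, take also the two orbits of $\mathrm{PSU}_3(q^2)$ on $\mathcal M_0$.

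**Example 3.3.** Take the orbits of length $m\theta$ of the following groups.

| $\mathcal P$ | group: values of $m$ |
|---|---|
| $Q(4,3)$ | $2^4{:}5$: $2$ |
| $Q(6,q)$, $p=3$ | ${}^2G_2(q)$: $1,q,q^2$; $\ \mathrm{PSU}_3(q)$: $1,q+q^2$ |
| $Q^+(7,q)$, $p=2$ | $\mathrm{PSL}_2(q^3)$: $1,q+q^2+q^3$ |
| $Q^+(7,q)$, $q\equiv2\bmod3$ | $\mathrm{PGU}_3(q)$: $1,q+q^2,q^3$ |
| $Q^+(13,2)$ | $A_{15}$: $7,21,99$; $\ A_{16}$: $28,99$ |
| $Q^-(5,3)$; $Q^-(5,5)$ | $2.\mathrm{PSL}_3(4)$: $2$; $\ 3.A_7$: $3$ |
| $W(4n-1,q)$ | $\mathrm{Sz}(q^n)$: $\frac{q^n-1}{q-1},\ q^n\frac{q^n-1}{q-1}$ |
| $W(3,3)$; $W(5,5)$ | $\mathrm{SL}_2(5)$: $2$; $\ 2.J_2$: $15,16$ |
| $W(7,2)$; $W(11,2)$ | $\mathrm{PSL}_2(17)$: $6,9$; $\ \mathrm{PSL}_2(25)$: $12$ |

Apart from 3.1(iv), these are known transitive examples; see [7] for their origins.

**Example 3.4.** Let $A_5$ act on the vectors of $\mathbb F_3^5$ with coordinate sum zero. It preserves the elliptic form $\sum x_i^2$. Its orbits on $\mathrm{PG}(3,3)$ have lengths $10,5,10,15$, with representatives
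$$(1,1,1,0,0),\quad(1,1,1,1,-1),\quad(1,-1,0,0,0),\quad(1,1,-1,-1,0).$$
The secant $\ell=\langle(1,1,1,0,0),(0,0,1,1,1)\rangle$ meets these orbits in $2,1,0,1$ points. Its polar line $\ell^\perp=\langle(1,-1,0,0,0),(0,0,0,1,-1)\rangle$ meets them in $0,0,2,2$ points.

Each of the two lines has 15 images, so every point lies on three of the resulting 30 lines. By the polarity, every plane contains three of them. The Klein correspondence turns them into a **3-ovoid of $Q^+(5,3)$**. The 90 non-tangent lines form a 9-ovoid, so the other 30 secants and their polar lines form a **6-ovoid**.

The group generated by $A_5$ and the polarity is transitive on each set. It is irreducible, because $A_5$ acts on the exterior square as the sum of two Galois conjugate 3-dimensional modules over $\mathbb F_9$.

**Theorem 3.5.** *Let $\mathcal P$ be as in Section 2.1, and let $\mathcal M$ be a proper $m$-ovoid admitting an irreducible transitive group $H\le\Gamma$. Then either $\mathcal M$ occurs in Examples 3.1–3.4, or $\mathcal P=W(3,q)$ and $H\le\Gamma\mathrm U_1(q^2)$. In particular, $\mathcal P$ is not a Hermitian space with $d$ even.*

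The proof also identifies $X$ and $E$. Whenever $X$ is quasisimple, $X=H^{(\infty)}$.

**Remark 3.6.** (1) Theorem 3.19 of [7] allows only $m=4,9$ in $Q^+(5,3)$, so Example 3.4 contradicts it.

(2) The sets in 3.1(iv) are among those of [7, Theorem 4.20(1)], but are claimed there not to be transitive. Remark 4.4 shows that they are. For instance, $W(11,9)$ has a transitive $2\cdot9^4$-ovoid, contrary to [7, Theorem 3.20]. The argument in [7, §6.4] requires the multiplier of $\beta$ to lie in $\mathbb F_q$, whereas the condition applies to $\lambda\beta$. The correct condition appears in [8, §2.1].

(3) The undecided cases of [7], namely $m=24$ in $W(5,2^8)$ and $m=27$ in $W(5,2^9)$, do not occur.

## 4. An inversion criterion in the extension field case

View $\bar T$ as a point set in the projective space of the $\mathbb F_q$-space $\mathcal A$. For $c\in\mathcal A$, put
$$i(c)=\#\{t\in\bar T:\operatorname{Tr}(ct)=0\}.$$
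As $c$ runs over $\mathcal A^*$, these are the hyperplane intersection numbers of $\bar T$.

**Theorem 4.1.** *$\mathcal M_T$ is an $m$-ovoid if and only if $i(c)=i(c^{-1})$ for all $c\in\mathcal A^*$.*

*Proof.* Put $\epsilon_c(x)=\psi(\operatorname{Tr}(cg(x)))$. These functions are linearly independent, because $g$ maps onto $\mathcal A$. Since $h$ is elliptic, $\sum_x\epsilon_c(x)=-q^{d/2}$ for $c\ne0$. Completing the square gives
$$\hat\epsilon_c(a)=-q^{d/2}\psi\bigl(-\operatorname{Tr}(h(\lambda a)/(c\lambda))\bigr)=-q^{d/2}\epsilon_{\pm1/c}(a),$$
with the plus sign in the twisted setting. We have $\sum_{t\in T}\psi(\operatorname{Tr}(ct))=qi(c)-\tau$. So, with $m=\tau q^{d/2-n}$, the function in (2.1) satisfies
$$q^n\varphi=|T|\bigl(1-q^{d/2}1_{\{0\}}\bigr)+\sum_{c\ne0}(qi(c)-\tau)\epsilon_c.$$
The first summand is an eigenfunction of the transform with eigenvalue $-q^{d/2}$. Now compare coefficients in the second, using $i(-c)=i(c)$. ∎

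**Lemma 4.2.** *Let $n\ge3$, and let $\Delta$ be the least power of $p$ with $\Delta^2\ge q^{n-2}$. If $\mathcal M_T$ is an $m$-ovoid, then $i(c)\equiv\tau\pmod\Delta$ for all $c$.*

*Proof.* Let $G=K^*/\mathbb F_q^*$, and let $L\subset G$ be the Singer difference set of elements of trace zero. Put $T'=\lambda^{-1}\bar T$ and $j(c)=i(c/\lambda)=|cT'\cap L|$. Theorem 4.1 says that $j(c)=j(\lambda^2/c)$.

For a nontrivial character $\chi$ of $G$, put $J(\chi)=\sum_c\chi(c)j(c)=\chi(L)\overline{\chi(T')}$. Then $J(\chi)=\chi(\lambda^2)\overline{J(\chi)}$. Since $|\chi(L)|^2=q^{n-2}$,
$$J(\chi)^2=\chi(\lambda^2)\,q^{n-2}\,|\chi(T')|^2.$$
Thus $J(\chi)/q^{(n-2)/2}$ is an algebraic integer. As $p\nmid|G|$, Fourier inversion shows that $j$ is constant modulo $\Delta$. The constant is $\tau$, because $\sum_cj(c)=\tau|L|$ and $|L|\equiv|G|\pmod\Delta$. ∎

**Proposition 4.3.** *Let $\sigma$ be the map $t\mapsto t^p$. If $\mathcal M_T$ is an $m$-ovoid and $\bar T$ is an orbit of a subgroup of $\langle\sigma\rangle$, then $T$ is as in Example 3.1.*

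*Proof.* For $n=1$ we get (i). Let $n=2$, so that $\ker\operatorname{Tr}=\mathbb F_q\delta$ with $\delta^2\in\mathbb F_q$. A quadric gives (ii). Since $i(c)=[\delta/c\in T]$, the criterion reads $T=T^{-1}$. For $q$ even this gives (iii).

In the twisted setting, $\mathcal A^*/\mathbb F_q^*$ is the set of nonsquares in a cyclic group of order $2(q+1)$. The order $o$ of $t\in\bar T$ therefore has 2-part $2(q+1)_2$. Also $o\mid p^j+1$ for some $j$, since $t^{-1}\in\bar T$. Comparing 2-parts forces $p\equiv3\pmod4$, $j$ odd and $f$ even. Then $\gcd(p^j+1,q+1)=2$, so $o=4$. This is (iv).

Now let $n\ge3$. As $\sigma^{nf}$ acts trivially on $\mathcal A^*/\mathbb F_q^*$, we have $\tau\mid nf$. An $\mathbb F_q$-space is not a union of $q$ proper subspaces. So if $\tau\le q$, both $0$ and $1$ would be values of $i$, contrary to Lemma 4.2. Hence $\tau\ge q+1$. A hyperplane containing some but not all of $\bar T$ gives $\tau>\Delta$. These three conditions force $\tau=nf$ and leave ten cases.

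| $(q,n)$ | (2,3) | (2,4) | (2,5) | (2,6) | (3,4) | (4,3) | (4,4) | (4,5) | (8,3) | (8,4) |
|---|---|---|---|---|---|---|---|---|---|---|
| $\tau$ | 3 | 4 | 5 | 6 | 4 | 6 | 8 | 10 | 9 | 12 |
| $\Delta$ | 2 | 2 | 4 | 4 | 3 | 2 | 4 | 8 | 4 | 8 |

For $c$ uniform in $\mathcal A$, the weight $w=\tau-i(c)$ is a multiple of $\Delta$. It is a sum of pairwise independent indicators, with mean $\mu=\tau(q-1)/q$ and variance $\mu/q$. If $\tau<2\Delta$, then $w^2=\Delta w$, and taking means gives $\tau(q-1)+1=q\Delta$. This excludes $(2,5)$, $(2,6)$, $(4,5)$ and $(8,4)$. For $(4,4)$ the variance is $3/2$, although $|w-6|\ge2$ always.

For $(2,4)$ all weights are even, so the elements of $T$ sum to zero. They are the four conjugates of one element, which gives (vi).

For $(4,3)$, identify $G$ with $\mathbb Z_{21}$ so that $L=\{3,6,7,12,14\}$. Then $\bar T=\pm\{1,2,4,8,11,16\}$. For either sign, one of $\bar T+3$ and $\bar T-3$ meets $L$ twice and the other misses it. This contradicts Theorem 4.1.

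In the remaining cases $\tau=q+1$, so $\bar T$ meets every hyperplane by Lemma 4.2. It is therefore a line, by the Bose–Burton theorem. For $(2,3)$ and $(8,3)$, the only $\sigma$-invariant translate of $L$ is $L$, giving (v).

For $(3,4)$, $\sigma$ permutes the four points of the line cyclically. So $\sigma^4=-1$ on the line, and hence on $\mathcal A$. The set $\{c:i(c)=4\}$ is a $\sigma$-invariant 2-space. Since $y^4+1=(y^2+y-1)(y^2-y-1)$ over $\mathbb F_3$, its nonzero elements are the roots of one of $x^8\pm x^2-1$. Neither root set is closed under inversion. ∎

**Remark 4.4.** In case (iv) we have $T=T^{-1}$, so $\mathcal M_T$ is an $m$-ovoid. By Witt's theorem, the similarities of $\beta$ with multiplier in $\mathbb F_q^*$ are transitive on each set $g^{-1}(\mathbb F_q^*t)$, and they form an irreducible group. Take orthonormal coordinates and $\rho$ with $\rho^{q^2+1}=\lambda^{p-1}$. The map $(v_i)\mapsto(\rho v_i^p)$ sends $\lambda\beta$ to $(\lambda\beta)^p$. So it lies in $\Gamma$ and swaps the two elements of $\bar T$. Hence $\mathcal M_T$ is transitive.

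## 5. Proof of the main results, I

This section treats cases (a)–(c) of Theorem 2.3. The following groups are transitive on $\mathcal P$ [9] and may be discarded: $\mathrm{Sp}_k(E)'$ and $G_2(E)$ in (a); $\Omega(V)$, $\mathrm{SU}(V)$, $G_2(q)$ and $\mathrm{Spin}_7(q)$ in (b); and $\mathrm{SU}_k(q)$ in (c).

### 5.1. Case (a)

The Suzuki group preserves no quadratic form and has two orbits, of different lengths, on nonzero vectors [16]. This leads to Example 3.3.

For the other groups we are in a setting of Section 3, with $K=E$ if $X=\Omega_k^-(E)$ and $[E:K]=2$ otherwise. Each $x\in H$ is $E$-semilinear, say with automorphism $\alpha$. Uniqueness of the invariant form gives $g(vx)=\mu g(v)^\alpha$ for some $\mu\in K^*$. Taking traces of the corresponding bilinear or sesquilinear forms shows that $\mu$ is the multiplier of $x$ on $B$. Hence $\mu\in\mathbb F_q^*$.

Let $Y$ be the group of $E$-linear maps that multiply $g$ by an element of $\mathbb F_q^*$. It is normalised by $H$. By Witt's theorem, its orbits on points are $\mathcal M_0$ and the sets $\mathcal M_{\mathbb F_q^*t}$. By Lemma 2.1(a) and Proposition 4.3, the $HY$-orbit $\mathcal M'$ containing $\mathcal M$ is in Example 3.1. It remains to show that $\mathcal M=\mathcal M'$.

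Suppose $X$ is not cyclic. Then it is transitive on the nonzero vectors with a given value of $g$ [15, Lemma 2.10.5]. So either $\mathcal M=\mathcal M'$, or $q$ is odd, $\mathcal M'=\mathcal M_T$, and $\mathcal M$ uses one of the two square classes in each $\mathbb F_q^*t\subseteq T$.

In the latter case $m=\tau q^{d/2-n}/2$. Integrality forces case (iv), with $m=q^{d/2-2}$. Take a nondegenerate 1-dimensional $E$-subspace $V_0$ and a maximal totally $\beta$-isotropic subspace $Z$ of $V_0^\perp$. Then $|Z|=m$. For each generator $U$ of the space $W(3,q)$ on $V_0$,
$$m=|\mathcal M\cap(U\oplus Z)|=|Z|\,|\mathcal M\cap U|.$$
So $\mathcal M\cap V_0$ is an ovoid of $W(3,q)$, contrary to (F3).

Suppose $X$ is cyclic, so that $d=2n$. For $n=2$ we get the last alternative of Theorem 3.5. The spaces with $(q,n)=(2,3)$ are excluded. For $(2,4)$, $X$ has order 17 and is transitive on each level set, so $\mathcal M=\mathcal M'$. For $(8,3)$, $\mathcal M'$ is a quadric $Q^-(5,8)$, and $\mathcal M=\mathcal M'$ by (F1) and (F3).

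Finally, suppose the space came from $H(d-1,q_0^2)$ with $d$ odd. Then $E\supseteq\mathbb F_{q_0^2}$, so $k$ and $n$ are odd. Only $\mathcal M_0$ and (v) remain.

### 5.2. Case (b)

The groups $\mathrm{PSU}_3(q)$ on $Q(6,q)$ and $\mathrm{PSL}_2(q^3)$ on $Q^+(7,q)$ each have two orbits, an ovoid and its complement [13, §§4, 7].

For ${}^2G_2(q)$, the points collinear in the split Cayley hexagon with a point of the Ree ovoid form a plane. These $q^3+1$ planes are disjoint, so they partition $\mathcal P$, and they are permuted transitively. In the standard parametrisation [5, §13.6], a Sylow 3-subgroup acts on its plane by lower unitriangular matrices. The $(2,1)$ entry takes every value, and so does the pair of entries $(3,1),(3,2)$. Its orbits on the plane thus have lengths $1,q,q^2$, giving Example 3.3.

Now let $X=\mathrm{PSU}_3(q)$ act on $Q^+(7,q)$, realised on the traceless self-adjoint $3\times3$ matrices. By [13, §4], $\mathrm{PGU}_3(q)$ has three orbits: the ovoid $\mathcal O_1$ of nilpotents of rank 1, the set $\mathcal O_2$ of nilpotents of rank 2, and the semisimple points $\mathcal O_3$. Point stabilisers in $\mathcal O_1$ and $\mathcal O_3$ contain maximal tori, so these two sets are $X$-orbits.

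For $x\in\mathcal O_1$, the matrices that are strictly triangular for the flag of $x$ form a totally singular plane $\pi_x$. These planes partition $\mathcal O_1\cup\mathcal O_2$. The lines of $\pi_x$ through $x$ are indexed by the $(1,2)$ entry in $\mathbb F_{q^2}^*/\mathbb F_q^*$, and its class modulo cubes determines the $X$-orbit. So $\mathcal O_2$ splits into three $X$-orbits, each using $(q+1)/3$ of these lines.

Suppose $\mathcal M\subsetneq\mathcal O_2$. By Lemma 2.1(a) we may pass to the complement in $\mathcal O_2$, and so assume that $\mathcal M$ is one $X$-orbit. Then $m=q(q+1)/3$. Take $y\in\mathcal O_2\setminus\mathcal M$, say $y\in\pi_{x_0}$, and count $y^\perp\cap\mathcal M$ plane by plane.

- The plane $\pi_{x_0}$ contributes $m$.
- Each of the $q^3-q^2$ planes with $x\notin y^\perp$ contributes $(q+1)/3$.
- Each of the other $q^2$ planes contributes a multiple of $q$. These contributions are equal, since a Sylow $p$-subgroup of $X_y$ has order $q^2$ and is semiregular on $\mathcal O_1\setminus\{x_0\}$.

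Comparing with (F4) modulo $q^3$ gives $q\mid(q+1)/3$, which is impossible.

### 5.3. Case (c)

Put $s=q^2$ and use the notation of Example 3.2. There are $\theta q^{k-1}$ points outside $\mathcal M_0$. Their vectors make up $q-1$ level sets of $h$, each of size $\theta q^{k-1}$. The groups $\Omega_k(s)$ and $G_2(s)$ are transitive on each nonzero level set, and for $k>3$ on the nonzero singular vectors.

For $\mathrm{PSU}_3(s)$, the module consists of traceless self-adjoint matrices modulo scalars. The form is proportional to the coefficient $c$ in the characteristic polynomial $x^3+cx-\det$. Adding a scalar $a$ changes the determinant by $a^3+ca$. So if $-c$ is zero or a nonsquare, each class contains exactly one singular matrix, whose Jordan form determines its orbit. This gives two orbits, of different lengths, on nonzero singular vectors. It also gives transitivity on the level sets with $-c$ a nonsquare. There the stabiliser has order $s^2-1$, so these are the level sets of size $s^3(s^3+1)=\theta q^6$.

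Thus in every case $X$ has two orbits of equal length outside $\mathcal M_0$. Neither is an $m$-ovoid, because $q^{k-1}$ is odd.

It remains to consider $\mathcal M\subseteq\mathcal M_0$ with $k=3$. Under the Klein correspondence, $\mathcal M_0$ is the set of tangents to $Q^-(3,q)$. Its two $X$-orbits are distinguished by the square class that the form takes on a tangent. Neither orbit covers $\mathrm{PG}(3,q)$, so $\mathcal M=\mathcal M_0$. Hence $\mathcal M$ is in Example 3.2.

## 6. Proof of the main results, II

We now go through the table in Theorem 2.3(d).

### 6.1. Groups with few orbits

The groups $A_7$ on $Q^+(5,2)$, $2^{1+4}.5$, $2^{1+4}.A_5$, $\mathrm{SL}_2(13)$ and $4.\mathrm{PSL}_3(4)$ are transitive on $\mathcal P$ [9]. The space $Q^-(5,3)$ is settled by (F3).

In $Q^-(5,5)$ we have $m=3$, so $27$ divides $|N|$ and $X=3.A_7$. This group is transitive on $H(2,25)$ [9] and contains scalars of order 3. So its orbits have length at least 378, and $\mathcal M$ is one of them.

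The following orbit lengths lead directly to Example 3.3.

- $\mathrm{SL}_2(5)$ has orbit lengths $20,20$, and $2.J_2$ has orbit lengths $15\theta,16\theta$ [16].
- The points of $Q(4,3)$ have weight 3, and $2^4$ is transitive on those with a given support. So $X$ is transitive or has two orbits of length 20.
- The orbits of $A_{15}$ and $A_{16}$ are the weight classes.
- In $\mathrm{PSL}_2(17)$, elements of order 9 or 17 fix no point, and those of order 3 fix three. The stabiliser of such a fixed point has index at most 255, so it is $A_4$ or $S_4$. The former would give six fixed points. Hence all such points lie in one orbit of length 102. The other 153 points have 2-groups as stabilisers and so form one orbit.

For $A_5$ on $Q^+(5,3)$, use the model of Example 3.4. The stabiliser of $(1,1,1,1,-1)$ is transitive on the four tangents through that point. So if $\mathcal M$ consists of tangents, then $m=4$ and $\mathcal M=\mathcal M_0$. Otherwise $\mathcal M$ contains secants, to cover the points of the quadric, and external lines, to cover its tangent planes. Each kind has orbits of lengths 15 and 30, so $\mathcal M$ is in Example 3.4.

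### 6.2. Short orbits on generators

In this subsection $|N:(N\cap XE^*)|\le2$, and we contradict Lemma 2.1(b).

The generators of $H(3,q_0^2)$ are the points of $Q^-(5,q_0)$. There $A_7$ acts through the vectors of $\mathbb F_{q_0}^7$ with sum zero. For $q_0=3$, the point $(1,1,1,1,1,1,0)$ has 7 images under both $A_7$ and its subgroup $\mathrm{PSL}_2(7)$. For $q_0=5$, the point $(1,1,1,1,1,0,0)$ has 21 images. In both cases the $N$-orbit is shorter than $\theta$.

In $3.M_{22}$, the subgroup $\mathrm{SL}_3(4)$ of index 22 has a 3-dimensional submodule. This is totally isotropic, as $\mathrm{SL}_3(4)$ preserves no Hermitian form on it. So it is a generator of both $H(5,4)$ and $Q^+(11,2)$. Its $N$-orbit has length 22 or 44, whereas $\theta=33$.

### 6.3. The binary spaces with $e=d\in\{10,12,18\}$

Apart from $A_{14}$ and $\mathrm{PSL}_2(25)$, these groups preserve an elliptic quadric. The quadric and its complement are in Example 3.1. So by Lemma 2.2 we may assume that $\mathcal M$ is a proper $m$-ovoid of the quadric. This removes $A_{12}$, $M_{12}$ and $3.J_3$, which are transitive on it [9].

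For the other groups $A_\nu$, and for the 4-transitive group $M_{11}$ with $\nu=11$, $\mathcal M$ is the class of vectors of some weight $w$. If it is not the class of weight 2, averaging (2.1) over the vectors $a$ of weight 2 gives
$$\frac{(\nu-2w)^2-\nu}{\nu(\nu-1)}=\frac1\theta.$$
In either case $\theta\mid\nu(\nu-1)$. This fails for $\nu=11,13,14,19,20$.

The next two groups contradict Lemma 2.1(b) at the prime 3. For $\mathrm{PSL}_2(19)$ we have $|N|_3=27$, and $E^*$ fixes a generator. For $\mathrm{PSL}_2(11)$, a Sylow 3-subgroup of $N$ fixes a generator. To see this, take $x\in X$ of order 3.

- If $k=5$, then $x$ has two 2-dimensional eigenspaces. One isotropic $E$-point from each spans a generator fixed by $\langle x\rangle\times E^*$.
- If $k=10$, then $[V,x]$ is a Hermitian 3-space over $\mathbb F_4$, so $C_V(x)$ is a hyperbolic 4-space. Each contains an $x$-invariant totally singular 2-space.

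Finally let $X=\mathrm{PSL}_2(25)$. Its Brauer character is $0$ on elements of order 3, $2$ or $-3$ on those of order 5, and $-1$ on those of order 13. Under a Sylow 5-subgroup $R$ we have $V=V_1\perp V_2\perp V_3$. The summands are irreducible of dimension 4, have distinct kernels, and are permuted transitively by $N_X(R)$.

So $R$ fixes exactly one quadratic form $Q_\infty$ polarising to $B$, and this form is elliptic. Let $Q_z$, for $z\in\mathrm{PG}(1,25)$, be its images. Write $Q_y+Q_z=B(a_{yz},\cdot)$ and define the $N$-invariant function
$$u(v)=\sum_z(-1)^{Q_z(v)},\qquad\text{so that}\qquad u(v)^2=26+\sum_{y\ne z}(-1)^{B(a_{yz},v)}.$$

Summing over $\mathcal M$ and using (2.1) gives $u^2=36-640[a_{yz}\in\mathcal M]/m$ on $\mathcal M$. If $a_{yz}\in\mathcal M$, then $m\le5$ and this is negative. Hence $u^2=36$ on $\mathcal M$.

The invariant linear form $\sum_zQ_z$ vanishes, so $u\equiv2\pmod4$. Summing $u^2$ over $V$ gives
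$$\sum_{v\ne0}(u(v)^2-4)=89440,\tag{6.1}$$
a sum of nonnegative terms.

As $Q_0$ is elliptic, $Q_\infty(a_{\infty0})=0$. By symmetry, the three components of $a_{\infty0}$ are therefore nonzero and singular. Let $O_i$ be the set of five singular points of $V_i$. For $0\ne v\in V_i$, the sum $\sum_{a\in O_i}(-1)^{B(a,v)}$ is $-3$ if $v\in O_i$ and $1$ otherwise. Hence $u=-14$ on $O_1$, $u=-6$ on the other ten points of $V_1$, and $u=10$ on $O_1+O_2$.

Every $X$-orbit has length divisible by 65, and by 325 unless it meets $V_1$. By (6.1), the number of points with $u^2=36$ is at most
$$(89440-65\cdot192-325\cdot96)/32=1430.$$

The ten points above lie in one orbit $\Omega$, since a group $5{:}4$ acts on $V_1$. Their stabilisers do not contain $A_5$, whose orbit lengths $6,20$ on $\mathrm{PG}(1,25)$ are incompatible with $u=-6$. So each is fixed by just one of the 78 subgroups of order 5 that have fixed points. Thus $|\Omega|=780=12\theta$. If $\mathcal M\ne\Omega$, it follows that $m\in\{5,10\}$.

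Now let $x\in X$ have order 3 and fix $y,z\in\mathrm{PG}(1,25)$. Then $[V,x]$ is a Hermitian 4-space over $\mathbb F_4$, so $x$ fixes a generator $U$ through $a_{yz}$. A fixed point $v\in U$ has $Q_y(v)=Q_z(v)$, so $u(v)\equiv\pm2\pmod3$ and $v\notin\mathcal M$. Hence $3\mid m$, and $\mathcal M=\Omega$.

### 6.4. The spaces $W(5,3)$ and $W(5,5)$

An irreducible 3-dimensional submodule for a subgroup of $X$ is a generator, since it carries no nonzero invariant alternating form.

Let $k=3$. Take $S=S_4<\mathrm{PSL}_2(7)$ or $S=A_5<3.A_7$. Its representation is orthogonal and is realised over $\mathbb F_q$, so $S$ fixes a generator $U$ meeting $\mathcal M_0$ in a conic. For $\mathrm{PSL}_2(7)$ with $q=5$ we have $|N|_3=9$, and this contradicts Lemma 2.1(b).

In the other two cases $S$ is transitive on the conic, so $\mathcal M\subseteq\mathcal M_0$ implies $\mathcal M=\mathcal M_0$. Suppose instead that $\mathcal M$ is disjoint from $\mathcal M_0$. By Lemma 2.1(a) we may take it to be an $N$-orbit, and so $E^*$-invariant.

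Call the 1-dimensional $E$-eigenspace of an involution of $X$ a *centre*. The centres make up an orbit of $3\theta$ points for $q=3$, and of $5\theta$ points for $q=5$. This orbit is not an $m$-ovoid, since the involutions of $S$ give 9 and 15 of its points in $U$ respectively. For $q=3$ no point of $U$ is left for $\mathcal M$.

For $q=5$ the remaining ten points of $U$ form one $S$-orbit. So $m=10$ and $\mathcal M$ consists of 210 $E$-points. Their stabilisers in $A_7$ have order divisible by 4. But the only nonisotropic $E$-points fixed by a subgroup of order 4 are centres, a contradiction.

Finally let $X=\mathrm{PSU}_3(3)$ act on $W(5,5)$. Its subgroup $4^2{:}S_3$ fixes a generator $U$ and acts monomially on it. The orbits on $U$ have lengths $3,12,16$, according to the number of nonzero coordinates. The 63 involutions of $X$ have 2-dimensional fixed spaces. Their union $\Lambda$ is $N$-invariant, has at most $3\theta$ points, and contains the first two orbits on $U$.

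If $\mathcal M$ met one of those two orbits, then $\mathcal M\subseteq\Lambda$ and $m\ge3$. This would give $\mathcal M=\Lambda$ and $m=3$, although $|\Lambda\cap U|\ge15$. Hence $m=16$. Since $N/\mathbb F_5^*\le\mathrm{PSU}_3(3){:}2<J_2{:}2$, the set $\mathcal M$ is the $2.J_2$-orbit of length $16\theta$.

This completes the proof of Theorem 3.5. ∎

## 7. Concluding remarks

Two problems remain.

1. Classify the transitive $m$-ovoids with an irreducible group in the five quadrics (1.1) without a computer. This finite problem is the only part of Theorems 3.16–3.20 of [7] not covered here. In view of Example 3.4, an independent check of those lists would be useful.
2. The case $H\le\Gamma\mathrm U_1(q^2)$ in $W(3,q)$ stays open, as in [7]. Section 5.1 shows that such an $m$-ovoid lies inside a set from Example 3.1(iii) or (iv). For odd $q$ it can therefore exist only if $p\equiv3\pmod4$ and $f$ is even, and by (F3) it is then the 2-ovoid in (iv). Only even $q$ is left.
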